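\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ipi}{\ensuremath{\mathrm{I}\pi}}
\newcommand{\ALpi}{\ensuremath{\mathrm{AL}\pi}}
\newcommand{\pr}[1]{\llbracket #1\rrbracket}
\newcommand{\encI}[2]{\mathcal I\pr{#1}_{#2}}
\newcommand{\encV}[2]{\mathcal V\pr{#1}_{#2}}
\newcommand{\encR}[2]{\mathcal V^{!}\pr{#1}_{#2}}
\newcommand{\link}{\mathbin{\triangleright}}
\newcommand{\slink}{\mathbin{\blacktriangleright}}
\newcommand{\enf}{\simeq_\eta}
\newcommand{\ens}{\lesssim_\eta}
\newcommand{\R}{\mathrel{\mathcal R}}
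\newcommand{\cmd}[2]{\langle #1,#2\rangle}
\newcommand{\msg}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\bout}[2]{\overline{#1}(#2)}
\newcommand{\Let}[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}
\newcommand{\hole}{[\cdot]}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\ok}{\mathsf{ok}}

\title{Eager Functions as Processes, by Reading Back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durier, Hirschkoff and Sangiorgi showed that Milner's call-by-value encoding,
with Internal $\pi$ or Asynchronous Local $\pi$ as its target, equates two
$\lambda$-terms exactly when they are $\eta$-eager normal-form bisimilar. We
give a short and elementary proof. The derivatives of an encoded term are the
states of an environment machine, and these states can be read back as
$\lambda$-terms. One proposition about the read-back yields soundness and
completeness, for barbed congruence and contextual equivalence in both calculi,
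and for the contextual preorder in Internal $\pi$. The proof needs no laws about
links or replications, no expansion preorder and no unique solutions of
equations.
\end{abstract}

\section*{Introduction}

Milner's encodings of the $\lambda$-calculus into the
$\pi$-calculus~\cite{Mil92} raise the question of which $\lambda$-terms are sent
to equivalent processes. For call-by-value the answer is due to Durier,
Hirschkoff and Sangiorgi~\cite{DHS22}. When the target is the Internal
$\pi$-calculus (\Ipi) or the Asynchronous Local $\pi$-calculus (\ALpi), the
induced equivalence is Lassen's $\eta$-eager normal-form
bisimilarity~\cite{Las05}.

Their proof has two layers. The first is algebraic. The encoding into \Ipi\
passes every name through a \emph{link}, a process that forwards messages, and
links accumulate during a computation. To remove them, the authors introduce an
optimised encoding and establish, for the expansion preorder, that links
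compose, that links act as substitutions, that private replications act as
substitutions, and that $\beta_v$-reduction is valid. The second layer derives
soundness from cancellation properties of parallel composition, and completeness
from two infinite systems of equations and a unique-solution
theorem~\cite{DHS19}. Jaber and Sangiorgi~\cite{JS26} have since lifted
normal-form bisimulations to bisimulations of operational game semantics by an
up-to technique, which offers another route to completeness. That route also
rests on the algebraic theory of \Ipi, together with expansion and `up-to
context' techniques.

In this paper we dispense with both layers. We never remove a link, and we never
rewrite a process except by structural congruence. Every derivative of an
encoded term is already a collection of \emph{commands}, which are about to send,
and \emph{cells}, which wait to receive. A cell holds a value or an evaluation
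context, and a link is a cell that holds a variable or the empty context. By
following the cells we read each command back as a $\lambda$-term, and links
leave no trace in this term. An internal move either preserves the term or
performs one $\beta_v$-step on it, and an output displays its normal form
(Proposition~\ref{p:oc}). Soundness then follows from sequential tests that
explore one branch of the tree of a term. Completeness follows from an ordinary
bisimulation, which relates states whose read-backs are related.

We import only two general facts about processes: bisimilarity is a congruence
in \Ipi, and bisimilarity in the link transition system implies barbed
congruence in \ALpi. No lemma of~\cite{DHS22} is used.

The main theorem, full abstraction in \Ipi\ (Theorem~\ref{t:main}), is proved
exactly as stated in~\cite{DHS22}. We also prove its companions. Two of them need
an adjustment, because they fail if read literally.
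\begin{enumerate}
\item In \ALpi, the linear use of continuations, described informally
in~\cite{DHS22}, has to be imposed on contexts too, or else traded for
replication (Proposition~\ref{p:counter}). We prove full abstraction for both
options.
\item The preorder on $\lambda$-terms defined in~\cite{DHS22} lacks one case
(Remark~\ref{r:preorder}), which we restore.
\end{enumerate}

\paragraph{Further related work}
Reading a process back as a term in an environment is an old idea. Milner's
proof of operational correspondence for closed terms~\cite{Mil92} is of this
kind, and Accattoli~\cite{Acc13} relates the encodings to explicit
substitutions. The division of machine steps into $\beta$-steps and terminating
administrative steps is standard; see~\cite{ABM14}. Our contribution is to apply
this method to the labelled transitions of open terms, links included, and to
show that it suffices for full abstraction. Biernacka et al.~\cite{BBL24} obtain
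full abstraction from abstract machines for different encodings, into HOcore,
which are built from a machine that explores a branch of the tree. Our read-backs
resemble the concurrent game configurations of~\cite{JS26}, and our tests are the
duals of views in the sense of Hyland and Ong~\cite{HO00}. The intermediate
language of Section~\ref{s:machine} is a fragment of Moggi's~\cite{Mog91}. Laws
that turn links into substitutions are studied for their own sake
in~\cite{Bor98,MS04,SSCC26}.

\paragraph{Structure of the paper}
Sections~\ref{s:back} and~\ref{s:enc} present the calculi and the encodings.
Section~\ref{s:ipi} contains the proof of the main theorem.
Section~\ref{s:alpi} adapts it to \ALpi, and Section~\ref{s:ctx} collects the
consequences for contextual relations.

\section{Background material}\label{s:back}

A tilde denotes a tuple. Syntax is taken up to $\alpha$-conversion, and bound
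names, including those of actions, are chosen fresh for all the objects under
discussion.

\subsection{The call-by-value $\lambda$-calculus}

Terms, values and evaluation contexts are given by
\[
M,N ::= V \mid MN \qquad\quad V,W ::= x \mid \lambda x.M \qquad\quad
E ::= \hole \mid E\,M \mid V E .
\]
Reduction is defined on open terms by $E[(\lambda x.M)V]\to E[M\{V/x\}]$. It is
deterministic. A normal form is either a value or, in a unique way, a term
$E[xV]$. We write $M\Downarrow N$ if $M$ reduces to the normal form $N$. A term
with no normal form, such as $\Omega=(\lambda x.xx)(\lambda x.xx)$,
\emph{diverges}.

\subsection{Tree semantics for call-by-value}

\begin{definition}[\cite{Las05,DHS22}]\label{d:enf}
\emph{$\eta$-eager normal-form bisimilarity}, $\enf$, is the largest relation
$\mathcal R$ such that $M\R N$ implies one of the following, with $u$ fresh:
\begin{enumerate}
\item $M$ and $N$ diverge;
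\item $M\Downarrow E[xV]$ and $N\Downarrow E'[xW]$, with $V\R W$ and
$E[u]\R E'[u]$;
\item $M\Downarrow\lambda z.M'$ and $N\Downarrow\lambda z.N'$, with $M'\R N'$;
\item $M\Downarrow x$ and $N\Downarrow x$;
\item $M\Downarrow x$, $N\Downarrow\lambda z.N'$ and $N'\Downarrow E[xW]$, with
$z\R W$ and $u\R E[u]$;
\item $N\Downarrow x$, $M\Downarrow\lambda z.M'$ and $M'\Downarrow E[xV]$, with
$V\R z$ and $E[u]\R u$.
\end{enumerate}
\end{definition}

The last four clauses merge into one if values are compared by applying them to
a fresh variable, as in~\cite{BLP19,JS26}.

\begin{definition}\label{d:sim}
A relation $\mathcal R$ is an \emph{eager simulation} if $M\R N$ implies, for $z$
fresh:
\begin{itemize}
\item if $M\Downarrow V$, then $N\Downarrow W$ with $Vz\R Wz$;
\item if $M\Downarrow E[xV]$, then $N\Downarrow E'[xW]$ with $Vz\R Wz$ and
$E[z]\R E'[z]$.
\end{itemize}
The largest eager simulation is \emph{$\eta$-eager normal-form similarity},
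$\ens$.
\end{definition}

By maximality, $\enf$, $\ens$ and the largest symmetric eager simulation are
closed under injective renamings, so the choice of fresh variables is
immaterial. For the same reason, they are unaffected by replacing a term with a
reduct, or conversely.

\begin{lemma}\label{l:sym}
The relation $\enf$ is the largest symmetric eager simulation.
\end{lemma}
\begin{proof}
Clearly $\enf$ is reflexive and symmetric. To see that it is an eager
simulation, it suffices to check that $V\enf W$ implies $Vz\enf Wz$. Under
clause~3, $Vz$ and $Wz$ reduce to the related bodies. Under clause~4 they are
equal. The conditions in clauses~5 and~6 are those of clause~2 for $Vz$ and $Wz$.

Conversely, let $\simeq$ be the largest symmetric eager simulation, and note that
$V\simeq W$ iff $Vz\simeq Wz$. Suppose $M\simeq N$. Either clause~1 or clause~2
holds for $\simeq$, or else $M\Downarrow V$ and $N\Downarrow W$ with
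$Vz\simeq Wz$. In the latter case, two abstractions have related bodies
(clause~3), and two variables are equal (clause~4). If $V=x$ and
$W=\lambda z.N'$, then $xz\simeq N'$, which unfolds to clause~5. The remaining
case gives clause~6.
\end{proof}

\subsection{The calculi \Ipi\ and \ALpi}

Names $a,b,\dots$ are sorted. A \emph{continuation name} ($p,q,r,o$) carries a
value name. A \emph{value name} ($x,y,z,u,w$) carries a value name and a
continuation name. The variables of the $\lambda$-calculus are the value names.

The processes of \Ipi~\cite{San96} are
\[
P ::= \mathbf 0 \mid a(\tilde b).P \mid \bout a{\tilde b}.P \mid
{!a(\tilde b).P} \mid (P\,|\,P) \mid \nu a\,P \mid K\langle\tilde a\rangle ,
\]
where $K$ is a recursively defined constant and tuples have distinct components.
Both input and output bind $\tilde b$. A prefix performs the action of the same
name, and a replicated input also leaves a copy of itself. If
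$P\xrightarrow{a(\tilde b)}P'$ and $Q\xrightarrow{\bout a{\tilde b}}Q'$, then
$P\,|\,Q\xrightarrow{\tau}\nu\tilde b\,(P'\,|\,Q')$. The other rules are the usual
ones~\cite{SW01}.

In \ALpi~\cite{MS04} there are no constants, outputs are messages
$\msg a{\tilde b}$, and a received name is never the subject of an input.
Communication substitutes the names in the message for the parameters of the
input. In this calculus, $\bout a{\tilde b}.P$ abbreviates
$\nu\tilde b\,(\msg a{\tilde b}\,|\,P)$.

Structural congruence, $\equiv$, is generated by the commutative monoid laws for
parallel composition, the usual laws for the scope of restrictions, and the
unfolding of constants. Structurally congruent processes have the same
transitions up to $\equiv$.

A relation is a \emph{simulation} if, in each of its pairs, every transition of
the left process is matched by the right process, with the same action up to
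$\tau$-steps, so that the derivatives are again related. Inputs are ground: their
parameters are fresh names. Processes are \emph{similar} if some simulation
relates them, and \emph{bisimilar} if some symmetric simulation does.

We write $P\Downarrow_a$ if $P$ can perform an output at $a$ after some
$\tau$-steps. \emph{Barbed bisimilarity} is the largest symmetric relation that
preserves the predicates $\Downarrow_a$ and in which $\tau$-steps are matched by
sequences of $\tau$-steps. Two processes are \emph{barbed congruent} if they are
barbed bisimilar in every context. They are in the \emph{contextual preorder},
$P\le Q$, if $C[P]\Downarrow_a$ implies $C[Q]\Downarrow_a$ for all contexts $C$
and names $a$. They are \emph{contextually equivalent} if $P\le Q$ and $Q\le P$.
Barbed congruence implies contextual equivalence.

\begin{theorem}[\cite{San96}]\label{t:cong}
In \Ipi, bisimilarity and similarity are preserved by all contexts. Hence
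bisimilar processes are barbed congruent, and similar processes are in the
contextual preorder.
\end{theorem}

The cited result concerns bisimilarity, and the usual argument covers similarity
too. Write $\preceq$ for similarity and let $P\preceq Q$. The case of prefixes is
immediate. Since communication instantiates no name, the pairs
$(\nu\tilde c\,(P'|R),\ \nu\tilde c\,(Q'|R))$ with $P'\preceq Q'$ form a
simulation up to $\equiv$. It follows that so do the pairs
$(\nu\tilde c\,(P'\,|\,{!a(\tilde b).P}),\ \nu\tilde c\,(Q'\,|\,{!a(\tilde b).Q}))$
with $P'\preceq Q'$.

\section{Milner's encodings}\label{s:enc}

Milner's encoding $\mathcal V$ of a term, at a continuation name $p$, is the
following \ALpi\ process:
\begin{align*}
\encV xp&=\msg px &
\encV{\lambda x.M}p&=\bout py.\,!y(x,q).\encV Mq
\end{align*}
\[
\encV{MN}p=\nu q\,\bigl(\encV Mq\mid q(y).\nu r\,(\encV Nr\mid r(w).\msg y{w,p})\bigr).
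\]
We write $\mathcal V^!$ for the variant in which the inputs $q(y)$ and $r(w)$ are
replicated. The encoding $\mathcal I$ into \Ipi~\cite{DHS22} is
\begin{align*}
\encI xp&=\bout py.\,y\link x &
\encI{\lambda x.M}p&=\bout py.\,!y(x,q).\encI Mq
\end{align*}
\[
\encI{MN}p=\nu q\,\bigl(\encI Mq\mid q(y).\nu r\,(\encI Nr\mid
r(w).\bout y{w',p'}.(w'\link w\mid p'\link p))\bigr),
\]
where the links are the constants defined by
\[
q\link p=q(u).\bout py.\,y\link u,\qquad\quad
y\link x={!y(z,q).\bout x{w,r}.(w\link z\mid r\link q)} .
\]
Comparisons between encodings do not depend on the choice of $p$.

The next observation explains the form of our result for \ALpi. It plays no role
in the proofs.

\begin{proposition}\label{p:counter}
Let $I=\lambda u.u$. Then $xy\enf I(xy)$, but $\encV{xy}p$ and $\encV{I(xy)}p$
are not contextually equivalent if all well-sorted \ALpi\ contexts are allowed.
\end{proposition}
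\begin{proof}
The first claim is an instance of clause~2. For the second, the two processes
reduce deterministically to $\msg x{y,p}$ and to
$\nu w,r\,(!w(u,q).\msg qu\mid\msg x{y,r}\mid r(z).\msg w{z,p})$. Put each in
parallel with
\[
x(u,q).(\msg qu\mid\msg qu)\ \mid\ p(z).p(z').\msg oz .
\]
The first process yields two messages at $p$, and then one at $o$. In the second,
only one message at $r$ is consumed, so only one appears at $p$.
\end{proof}

\section{Encoding in the Internal $\pi$-calculus}\label{s:ipi}

\subsection{The encoding as a machine}\label{s:machine}

We first give names to the subprocesses of the encoding. \emph{Let-terms} are
defined by
\[
T ::= V \mid x\cdot y \mid \Let yT{T'} ,
\]
where $V$ is an ordinary value. The \emph{erasure} of a let-term is a
$\lambda$-term:
\[
|V|=V,\qquad |x\cdot y|=xy,\qquad
|\Let yT{T'}|=E[\,|T|\,]\quad\text{where } |T'|=E[y].
\]
We admit a $\mathsf{let}$ only if $|T'|$ has the form $E[y]$ with $y$ not free in
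$E$; this $E$ is then unique. Admissibility is preserved by substituting
variables for variables. Each $\lambda$-term $M$ is the erasure of the let-term
$M^\circ$ given by
\[
V^\circ=V,\qquad (MN)^\circ=\Let y{M^\circ}{\Let w{N^\circ}{y\cdot w}}
\qquad(y,w\text{ fresh}).
\]
We also set $x*z=x\cdot z$ and $(\lambda x.M)*z=(M\{z/x\})^\circ$.

A \emph{command} is a pair $\cmd Tp$. A \emph{cell} has an \emph{address}, and is
of one of two kinds.
\begin{itemize}
\item A \emph{value cell} is written $y\mapsto V$. Its \emph{body} at parameters
$z,q$ is the command $\cmd{V*z}q$.
\item A \emph{continuation cell} is written $q\mapsto(y)\cmd Tp$, where
$|T|=E[y]$ as above and $y$ is bound. Its body at parameter $z$ is
$\cmd{T\{z/y\}}p$.
\end{itemize}
Commands and cells denote processes, as in Figure~\ref{f:proc}. There,
$\pr{y\mapsto x}$ is taken to be the constant $y\link x$, for which the fourth
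equation is just the definition of the link. Note that
$\pr{q\mapsto(u)\cmd up}\equiv q\link p$. An immediate induction gives
\[
\encI Mp\equiv\pr{\cmd{M^\circ}p}.
\]

\begin{figure}[t]
\begin{align*}
\pr{\cmd Vp}&=\bout py.\pr{y\mapsto V}\\
\pr{\cmd{x\cdot w}p}&=\bout x{y,q}.\bigl(\pr{y\mapsto w}\mid\pr{q\mapsto(u)\cmd up}\bigr)\\
\pr{\cmd{\Let yT{T'}}p}&=\nu q\,\bigl(\pr{\cmd Tq}\mid\pr{q\mapsto(y)\cmd{T'}p}\bigr)\\
\pr{y\mapsto V}&={!y(z,q).\pr{\cmd{V*z}q}}\\
\pr{q\mapsto(y)\cmd Tp}&=q(y).\pr{\cmd Tp}
\end{align*}
\caption{Commands and cells as \Ipi\ processes}\label{f:proc}
\end{figure}

A command \emph{mentions} its free names, and a cell mentions the free names to
the right of $\mapsto$.

\begin{definition}
A \emph{configuration} $\Gamma$ is a finite multiset of commands and cells, each
cell being either \emph{private} or \emph{public}, such that:
\begin{itemize}
\item[(C1)] the cells have distinct addresses, and can be ordered so that any
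address mentioned by a cell belongs to an earlier cell;
\item[(C2)] no command or cell mentions the address of a public cell;
\item[(C3)] each continuation name is mentioned by at most one command or cell.
\end{itemize}
A name that is not an address is \emph{external}. The process $\pr\Gamma$ is the
parallel composition of the commands and cells, with the private addresses
restricted.
\end{definition}

A command $\cmd{\Let yT{T'}}p$ can be \emph{unfolded} into the command $\cmd Tq$
and a private cell $q\mapsto(y)\cmd{T'}p$, with $q$ fresh. This preserves
$\pr\Gamma$ up to $\equiv$. We always unfold commands as far as possible. Each
command is then an output prefix that guards one or two cells. We call the
subject of that output the \emph{subject} of the command, and we call those cells
its \emph{payload}:
\[
\begin{array}{lll}
\cmd Vp & \text{has subject } p & \text{and payload } y\mapsto V;\\[2pt]
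\cmd{x\cdot w}p & \text{has subject } x & \text{and payload } y\mapsto w,\ \
q\mapsto(u)\cmd up .
\end{array}
\]
Below, $\tilde b$ is a tuple of fresh names, used in the first two cases as the
addresses of the payload. A configuration has three kinds of \emph{moves}.
\begin{description}
\item[Internal] (action $\tau$). A command whose subject is the address of a cell
is replaced by the body of that cell at $\tilde b$. Its payload is added as
private cells.
\item[Output] (action $\bout a{\tilde b}$). A command whose subject $a$ is
external is removed. Its payload is added as public cells.
\item[Input] (action $a(\tilde b)$). The body at $\tilde b$ of the public cell at
$a$ is added as a new command.
\end{description}
A continuation cell is deleted when its body is used; a value cell stays. An
internal move is a \emph{call} if it uses a value cell, and a \emph{return}
otherwise. Each command has exactly one move, up to the choice of fresh names.

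\begin{lemma}\label{l:moves}
Moves and unfolding preserve (C1)--(C3). Up to $\equiv$, the transitions of
$\pr\Gamma$ are exactly the transitions $\pr\Gamma\xrightarrow\mu\pr{\Gamma'}$
such that $\Gamma$ has a move to $\Gamma'$ with action $\mu$.
\end{lemma}
\begin{proof}
New cells have fresh addresses, so they can be placed last in the order. A body
mentions only its parameters and names that its cell mentions. This gives (C1)
and (C2). Value cells mention no continuation name. When a command or a
continuation cell disappears, the continuation name it mentions passes to at most
one new command or cell, and each fresh continuation name is mentioned at most
once. This gives (C3).

Under its restrictions, $\pr\Gamma$ is a parallel composition of outputs (the
commands) and inputs (the cells). By (C1) an output has at most one partner, and
by (C2) this partner is private. So the transitions are those listed. After a
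return, the address of the deleted cell no longer occurs, by (C3), and its
restriction can be dropped.
\end{proof}

\subsection{Operational correspondence}

We write $[p]M$ and $[p]E$ for a term and an evaluation context tagged with a
continuation name. Filling a hole keeps the tag: $([p]E)[M]=[p](E[M])$, and
likewise when the hole is filled with a context.

\begin{definition}[Read-back]
In a configuration, each value name $x$ \emph{reads} as a value $\rho(x)$, and
each continuation name $p$ as a tagged evaluation context $\rho(p)$. They are
defined by induction on the order in (C1):
\[
\begin{array}{ll}
\rho(x)=x,\quad \rho(p)=[p]\hole & \text{if $x$, $p$ are external;}\\[2pt]
\rho(y)=V\rho & \text{for a cell } y\mapsto V;\\[2pt]
\rho(q)=\rho(p)[E\rho] & \text{for a cell } q\mapsto(y)\cmd Tp\text{ with }|T|=E[y].
\end{array}
\]
Here $V\rho$ and $E\rho$ are obtained by substituting $\rho(x)$ for each free
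variable $x$. A command reads as the tagged term
$\rho\cmd Tp=\rho(p)[\,|T|\rho\,]$.
\end{definition}

In particular, the links $y\mapsto x$ and $q\mapsto(u)\cmd up$ give
$\rho(y)=\rho(x)$ and $\rho(q)=\rho(p)$. Adding or deleting a cell that nothing
mentions changes no other reading. Hence a move preserves the readings of all the
commands and cells that survive it. Unfolding preserves the reading of a command,
because $\rho(q)[\,|T|\rho\,]=\rho(p)[(E[\,|T|\,])\rho]$ for the new cell
$q\mapsto(y)\cmd{T'}p$ with $|T'|=E[y]$.

\begin{example}
Let $I=\lambda u.u$ and start from $\cmd{(Ix)^\circ}p$. Two returns create
$y\mapsto I$ and $w\mapsto x$, and leave $\cmd{y\cdot w}p$. A call creates
$z\mapsto w$ and $q\mapsto(u)\cmd up$, and leaves $\cmd zq$. A return creates
$u\mapsto z$ and leaves $\cmd up$. The command reads as $[p]Ix$ before the call
and as $[p]x$ after it. The chain of links from $u$ to $x$ remains in the
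process.
\end{example}

\begin{proposition}[Operational correspondence]\label{p:oc}
Let $c$ be a command of a configuration, reading as $[p]M$.
\begin{enumerate}
\item If $c$ makes an internal move, the new command reads as $[p]M'$. We have
$M\to M'$ if the move calls a cell that holds an abstraction, and $M=M'$
otherwise.
\item If $c$ makes an output, then either
\begin{itemize}
\item $M=V$, the action is $\bout py$, and afterwards $\rho(y)=V$; or
\item $M=E[xV]$, the action is $\bout x{y,q}$, and afterwards $\rho(y)=V$ and
$\rho(q)=[p]E$.
\end{itemize}
\item The sequence of moves of $c$ and its successors ends in an output iff $M$
has a normal form.
\end{enumerate}
Moreover, in any configuration:
\begin{enumerate}\setcounter{enumi}{3}
\item An input $y(z,r)$ creates a command that reads as $[r]N$, where $N$ is
$\rho(y)\,z$ or its reduct. An input $q(z)$ creates a command that reads as
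$\rho(q)[z]$.
\end{enumerate}
\end{proposition}
\begin{proof}
The definition of $\rho$ gives the following, for arbitrary names $z$ and $r$:
\begin{itemize}
\item[(a)] the body at $z$ of a continuation cell at $q$ reads as
$\rho(q)[\rho(z)]$;
\item[(b)] the body at $z,r$ of a cell $x\mapsto V$ reads as
$\rho(r)[\rho(x)\,\rho(z)]$ if $V$ is a variable, and as
$\rho(r)[(N\{z/u\})\rho]$ if $V=\lambda u.N$. In the second case this is the
reduct of $\rho(r)[\rho(x)\,\rho(z)]$.
\end{itemize}
Item~4 is the case of external parameters.

Now $c$ has one of two shapes. If $c=\cmd V{p'}$, it reads as $\rho(p')[V\rho]$,
and its payload has $\rho(y)=V\rho$. If $p'$ is an address, (a) gives item~1. If
$p'$ is external, then $p'=p$ and $M=V\rho$, as in item~2.

If $c=\cmd{x\cdot w}{p'}$, it reads as $\rho(p')[\rho(x)\,\rho(w)]$, and its
payload has $\rho(y)=\rho(w)$ and $\rho(q)=\rho(p')$. If $x$ is an address, (b)
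gives item~1. If $x$ is external, then $\rho(x)=x$, as in item~2.

In item~3, `only if' follows from items~1 and~2. For the converse, suppose that
$M$ has a normal form but the moves of $c$ are internal forever. By item~1, from
some point on none of them calls an abstraction. A call to a cell $x\mapsto x'$
produces a command with subject $x'$, so it is followed by a call to the earlier
cell $x'$. Such a descent cannot go on forever. Hence from that point on all
moves are returns. Define a weight, by induction on the order in (C1):
\[
\wt\cmd Tq=(\text{number of $\mathsf{let}$s in $T$})+\wt(q),
\]
where $\wt(q)=0$ if $q$ is external, and $\wt(q)=1+\wt\cmd{T'}r$ for a cell
$q\mapsto(y)\cmd{T'}r$. Unfolding preserves the weight of a command, and a return
lowers it by one. This is a contradiction.
\end{proof}

\subsection{Soundness}

Reserve a continuation name $o$, and let $\ok=\bout oy.\mathbf 0$. \emph{Tests}
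are the processes
\[
R ::= \ok \ \mid\ p(y).\bout y{z,r}.R \ \mid\ x(y,q).\bout y{z,r}.R
\ \mid\ x(y,q).\bout qz.R ,
\]
where $y$ and $q$ are not free in the remaining test $R$, and $o$ occurs only in
$\ok$. Every tagged term \emph{passes} $\ok$. Further, $[p]M$ passes
\[
\begin{array}{lll}
p(y).\bout y{z,r}.R & \text{if } M\Downarrow V & \text{and $[r]Vz$ passes $R$;}\\[2pt]
x(y,q).\bout y{z,r}.R & \text{if } M\Downarrow E[xV] & \text{and $[r]Vz$ passes $R$;}\\[2pt]
x(y,q).\bout qz.R & \text{if } M\Downarrow E[xV] & \text{and $[p]E[z]$ passes $R$;}
\end{array}
\]
and it passes no other test. Reducing $M$ does not change the tests that $[p]M$
passes.

\begin{lemma}\label{l:test}
Suppose that $\Gamma$ has no public cell, that $o$ does not occur in it, and that
it has exactly one command, which reads as $[p]M$. Then
$(\pr\Gamma\mid R)\Downarrow_o$ iff $[p]M$ passes $R$.
\end{lemma}
\begin{proof}
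By induction on $R$. The case of $\ok$ is trivial, so let
$R=a(\tilde b).\bout{b_i}{\tilde c}.R'$. Until the command is ready to output,
its internal moves are the only $\tau$-steps of the system. By
Proposition~\ref{p:oc}(1--3), it gets there iff $M$ has a normal form. Its
subject is then $p$ if $M\Downarrow V$, and $x$ if $M\Downarrow E[xV]$. If there
is no output, or its subject is not $a$, both sides of the claim are false.

Otherwise, the only next step is the communication at $a$. It leaves no command,
and creates public cells at $\tilde b$. The only step after that is the
communication at $b_i$, which creates one command. As $\tilde b$ is not free in
$R'$, the system is now $\nu\tilde c\,(\pr{\Gamma'}\mid R')$, where $\Gamma'$ is
the resulting configuration with its remaining public cells made private. By
Proposition~\ref{p:oc}(2,4), the command of $\Gamma'$ reads, up to a reduction,
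as $[r]Vz$ if $b_i=y$, and as $[p]E[z]$ if $b_i=q$. The induction hypothesis
applies to $\Gamma'$ and $R'$.
\end{proof}

\begin{proposition}[Soundness]\label{p:sound}
If $\encI Mp\le\encI Np$, then $M\ens N$. If the two processes are contextually
equivalent, then $M\enf N$.
\end{proposition}
\begin{proof}
Write $M\sqsubseteq N$ if, for some $p\neq o$, every test passed by $[p]M$ is
passed by $[p]N$. The configuration consisting of $\cmd{M^\circ}p$ reads as
$[p]M$. So by Lemma~\ref{l:test}, $\encI Mp\le\encI Np$ implies $M\sqsubseteq N$.
We show that $\sqsubseteq$ is an eager simulation. Let $M\sqsubseteq N$, and take
$z,r$ fresh.

If $M\Downarrow V$, the test $p(y).\bout y{z,r}.\ok$ shows that $N\Downarrow W$
for some value $W$. For any $R$, the term $[r]Vz$ passes $R$ iff $[p]M$ passes
$p(y).\bout y{z,r}.R$, and the same holds for $W$ and $N$. Hence
$Vz\sqsubseteq Wz$.

If $M\Downarrow E[xV]$, the test $x(y,q).\bout qz.\ok$ shows that
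$N\Downarrow E'[xW]$. As above, the tests $x(y,q).\bout y{z,r}.R$ give
$Vz\sqsubseteq Wz$, and the tests $x(y,q).\bout qz.R$ give
$E[z]\sqsubseteq E'[z]$.

The same argument shows that `passing the same tests' is a symmetric eager
simulation. By Lemma~\ref{l:sym} it is included in $\enf$.
\end{proof}

\subsection{Completeness and full abstraction}

\begin{proposition}[Completeness]\label{p:complete}
If $M\ens N$, then $\encI Mp$ is similar to $\encI Np$. If $M\enf N$, then the
two processes are bisimilar.
\end{proposition}
\begin{proof}
Let $\mathcal R$ be $\ens$ or $\enf$. In both cases it is an eager simulation,
unaffected by reductions. Say that a configuration $\Gamma$ \emph{matches}
$\Delta$ if they have the same public addresses and, for $z$ fresh:
\begin{itemize}
\item their commands are in a bijection under which partners read as $[p]M$ and
$[p]N$, with the same tag and with $M\R N$;
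\item each public $y$ reads as $V$ in $\Gamma$ and as $W$ in $\Delta$, with
$Vz\R Wz$;
\item each public $q$ reads as $[p]E$ in $\Gamma$ and as $[p]E'$ in $\Delta$,
with the same tag and with $E[z]\R E'[z]$.
\end{itemize}
Nothing is required of private cells. We show that matching is a simulation,
using Lemma~\ref{l:moves} and Proposition~\ref{p:oc}. Recall that a move leaves
the readings of the surviving commands and cells unchanged.

An internal move of $\Gamma$ is answered by no move, by item~1. An input is
answered by the same input, and the two new commands are related, by item~4.

Suppose that a command of $\Gamma$ reading as $[p]M$ makes an output, and that
its partner reads as $[p]N$. By item~2, $M$ is $V$ or $E[xV]$. Since $M\R N$, we
have respectively $N\Downarrow W$ or $N\Downarrow E'[xW]$, with $Vz\R Wz$ and, in
the second case, $E[z]\R E'[z]$. By item~3, the partner makes an output after
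some internal moves. By items~1 and~2, it then reads as the normal form of $N$.
So it performs the same action, and the new public cells are related as required.

Thus the processes of matching configurations form a simulation up to $\equiv$,
which is symmetric when $\mathcal R$ is $\enf$. Finally, if $M\R N$ then
$\cmd{M^\circ}p$ matches $\cmd{N^\circ}p$.
\end{proof}

\begin{theorem}[Full abstraction]\label{t:main}
For all $\lambda$-terms $M$ and $N$, we have $M\enf N$ iff $\encI Mp$ and
$\encI Np$ are barbed congruent in \Ipi.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:complete}, $M\enf N$ implies bisimilarity of the encodings.
By Theorem~\ref{t:cong}, this implies barbed congruence, and hence contextual
equivalence. By Proposition~\ref{p:sound}, the latter implies $M\enf N$.
\end{proof}

\section{Encoding into \ALpi}\label{s:alpi}

\subsection{Links and affine contexts}

A \emph{static link} is a process $a\slink b={!a(\tilde c).\msg b{\tilde c}}$.
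The \emph{link transition system} keeps the ordinary input and $\tau$
transitions. It replaces each output transition
$P\xrightarrow{\nu\tilde d\,\msg a{\tilde b}}P'$ by a transition with action
$\bout a{\tilde c}$, for fresh $\tilde c$, that leads to
$\nu\tilde d\,(\prod_i c_i\slink b_i\mid P')$.

\begin{theorem}[Merro and Sangiorgi~\cite{MS04}]\label{t:ms}
Two \ALpi\ processes that are bisimilar in the link transition system are barbed
congruent in \ALpi.
\end{theorem}

(The cited result needs only asynchronous bisimilarity, a weaker hypothesis.
Image-finiteness is required only for its converse, which we do not use.)

We make the discipline on continuations precise with a simple form of linear
typing~\cite{KPT99}. An \emph{output occurrence} of a name is an occurrence as
the subject or an object of a message. A process is \emph{affine} if each
continuation name, free or bound, has at most one output occurrence, and no
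replicated input has a free output occurrence of a continuation name. A context
for encodings at $p$ is affine if this holds when the hole is counted as an output
occurrence of $p$. Placing $\encV Mp$ in such a context gives an affine process.

\begin{lemma}\label{l:affine}
If $P$ is affine, and $P'$ is obtained from $P$ by replicating some inputs at
continuation names, then $P$ and $P'$ are barbed bisimilar.
\end{lemma}
\begin{proof}
A communication in an affine process consumes the output occurrence of any
continuation name it transmits, and creates at most one new output occurrence of
that name, outside replications. So the process stays affine. After a
communication at a continuation name $q$, no output occurrence of $q$ remains,
and none can reappear.

Relate $\nu\tilde a\,P$ with $\nu\tilde a\,(P'\mid G)$, where $P,P'$ are as in the
statement and $G$ is a product of replicated inputs at continuation names that
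have no output occurrence in $P$. The two sides have the same unguarded messages,
and $G$ receives none of them. So they match each other's $\tau$-steps one for
one, with any leftover replicated input joining $G$.
\end{proof}

\subsection{Full abstraction in \ALpi}

\begin{theorem}\label{t:alpi}
For all $\lambda$-terms $M$ and $N$, the following are equivalent:
\begin{enumerate}
\item $M\enf N$;
\item $\encR Mp$ and $\encR Np$ are barbed congruent in \ALpi;
\item $\encV Mp$ and $\encV Np$ are barbed bisimilar in all affine \ALpi\
contexts.
\end{enumerate}
The same holds with contextual equivalence in (2), and with contextual
equivalence for affine contexts in (3).
\end{theorem}
\begin{proof}
We run the machine of Section~\ref{s:ipi} for $\mathcal V^!$. In
Figure~\ref{f:proc}, keep the equations for $\mathsf{let}$ and for value cells,
and replace the others by
\begin{align*}
\pr{\cmd xp}&=\msg px &
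\pr{\cmd{\lambda x.M}p}&=\nu y\,(\msg py\mid\pr{y\mapsto\lambda x.M})\\
\pr{\cmd{x\cdot w}p}&=\msg x{w,p} &
\pr{q\mapsto(y)\cmd Tp}&={!q(y).\pr{\cmd Tp}} .
\end{align*}
Then $\encR Mp=\pr{\cmd{M^\circ}p}$, and the cells $y\mapsto w$ and
$q\mapsto(u)\cmd up$ denote the static links $y\slink w$ and $q\slink p$. The
machine changes in three ways.
\begin{itemize}
\item Continuation cells are never deleted. We therefore drop (C3), which served
only to justify their deletion.
\item We also unfold $\cmd{\lambda x.M}p$ into $\cmd yp$ and a private cell
$y\mapsto\lambda x.M$. This preserves the process up to $\equiv$, the reading and
the weight. Every command is then a message.
\item An internal move adds no payload. It takes the body of the cell at the
objects of the message.
\end{itemize}
Input and output moves are otherwise as before, since the static links added by
an output transition are exactly the payload. So Lemma~\ref{l:moves} holds for the
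link transition system. The proof of Proposition~\ref{p:oc} applies as it stands:
facts (a) and (b) were stated for arbitrary parameters, and the objects of a
message have the same readings as its payload. The proof of
Proposition~\ref{p:complete} uses only these two results. With
Theorem~\ref{t:ms}, it gives (1)$\Rightarrow$(2).

Lemma~\ref{l:affine} gives (2)$\Rightarrow$(3), both for the barbed and for the
contextual relations. Each barbed relation implies its contextual counterpart. It
remains to derive (1) from the contextual form of (3).

Tests are \ALpi\ processes, with bound outputs read as abbreviations, and the
contexts $\hole\mid R$ are affine. By Lemma~\ref{l:affine}, no test distinguishes
$\encR Mp$ from $\encR Np$. So (1) follows as in Proposition~\ref{p:sound}, once
Lemma~\ref{l:test} is checked for the new machine.

Only the second paragraph of the proof of that lemma changes. The test
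$a(\tilde b).\bout{b_i}{\tilde c}.R'$ now receives the actual objects $\tilde d$
of the message, and becomes $\nu\tilde c\,(\msg{d_i}{\tilde c}\mid R')$. The system
is again $\nu\tilde c\,(\pr{\Gamma'}\mid R')$, where $\Gamma'$ has the old cells
and the single command $\cmd{d_i\cdot z}r$ or $\cmd z{d_i}$. Since $d_i$ reads as
the corresponding payload cell would, Proposition~\ref{p:oc}(2) shows that this
command reads as $[r]Vz$ or $[p]E[z]$, as required.
\end{proof}

\section{Contextual equivalence and preorders}\label{s:ctx}

No further work is needed for the contextual relations of \Ipi. The cycle of
implications in the proof of Theorem~\ref{t:main} gives the following.

\begin{corollary}
$M\enf N$ iff $\encI Mp$ and $\encI Np$ are contextually equivalent, iff they are
bisimilar.
\end{corollary}

\begin{theorem}[Full abstraction for the preorder]\label{t:pre}
$M\ens N$ iff $\encI Mp\le\encI Np$.
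\end{theorem}
\begin{proof}
Combine Propositions~\ref{p:sound} and~\ref{p:complete} with
Theorem~\ref{t:cong}.
\end{proof}

\begin{remark}\label{r:preorder}
The case analysis in the proof of Lemma~\ref{l:sym} shows that $\ens$ is obtained
from Definition~\ref{d:enf} by two changes. Clause~1 becomes `$M$ diverges', and
clause~6 also allows the body $M'$ to diverge. The similarity defined in
Section~6.3 of~\cite{DHS22} makes the first change but not the second (it also
writes the bodies in clauses~5 and~6 as already normal). The second change is
necessary. Without it, $\lambda z.\Omega$ is below $\lambda z.xz$, which is below
$x$, yet no clause relates $\lambda z.\Omega$ to $x$. The relation is then not
transitive, and cannot be induced by the contextual preorder.
\end{remark}

\section{Conclusion}

We have derived full abstraction for the call-by-value encodings from a read-back
of their states. Links are what makes an algebraic proof long. In the read-back
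they are invisible, and all we need to know about them is that a message crosses
finitely many of them. They also account for the $\eta$-rule, because the cell
$y\mapsto x$ answers a call by applying $x$ to the argument.

In \ALpi\ we have treated barbed congruence and contextual equivalence. We have
not treated the contextual preorder there, which~\cite{DHS22} mentions without
proof. Our argument would cover it, given the analogue of Theorem~\ref{t:ms} for
similarity.

\begin{thebibliography}{99}

\bibitem{Acc13} B.~Accattoli. Evaluating functions as processes. In
\emph{Proc.\ TERMGRAPH}, 2013. arXiv:1302.6337.

\bibitem{ABM14} B.~Accattoli, P.~Barenbaum and D.~Mazza. Distilling abstract
machines. In \emph{Proc.\ ICFP}, 2014.

\bibitem{BBL24} M.~Biernacka, D.~Biernacki, S.~Lenglet, P.~Polesiuk, D.~Pous and
A.~Schmitt. Fully abstract encodings of $\lambda$-calculus in HOcore through
abstract machines. \emph{Log.\ Methods Comput.\ Sci.}, 20(3), 2024.
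arXiv:2205.06665.

\bibitem{BLP19} D.~Biernacki, S.~Lenglet and P.~Polesiuk. Proving soundness of
extensional normal-form bisimilarities. \emph{Log.\ Methods Comput.\ Sci.},
15(1), 2019.

\bibitem{Bor98} M.~Boreale. On the expressiveness of internal mobility in
name-passing calculi. \emph{Theoret.\ Comput.\ Sci.}, 195, 1998.

\bibitem{DHS19} A.~Durier, D.~Hirschkoff and D.~Sangiorgi. Divergence and unique
solution of equations. \emph{Log.\ Methods Comput.\ Sci.}, 15(3), 2019.
arXiv:1806.11354.

\bibitem{DHS22} A.~Durier, D.~Hirschkoff and D.~Sangiorgi. Eager functions as
processes (long version). arXiv:2202.03187, 2022. Conference version in
\emph{Proc.\ LICS}, 2018.

\bibitem{HO00} J.~M.~E.~Hyland and C.-H.~L.~Ong. On full abstraction for PCF: I,
II, and III. \emph{Inform.\ and Comput.}, 163(2), 2000.

\bibitem{JS26} G.~Jaber and D.~Sangiorgi. Games, mobile processes, and functions
-- alternating, concurrent, and well-bracketed semantics. \emph{Log.\ Methods
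Comput.\ Sci.}, 22(4), 2026. arXiv:2504.18227. Conference version in
\emph{Proc.\ CSL}, 2022.

\bibitem{KPT99} N.~Kobayashi, B.~C.~Pierce and D.~N.~Turner. Linearity and the
pi-calculus. \emph{ACM Trans.\ Program.\ Lang.\ Syst.}, 21(5), 1999.

\bibitem{Las05} S.~B.~Lassen. Eager normal form bisimulation. In
\emph{Proc.\ LICS}, 2005.

\bibitem{MS04} M.~Merro and D.~Sangiorgi. On asynchrony in name-passing calculi.
\emph{Math.\ Structures Comput.\ Sci.}, 14(5), 2004.

\bibitem{Mil92} R.~Milner. Functions as processes. INRIA Research Report 1154,
1990. Revised version in \emph{Math.\ Structures Comput.\ Sci.}, 2(2), 1992.

\bibitem{Mog91} E.~Moggi. Notions of computation and monads. \emph{Inform.\ and
Comput.}, 93(1), 1991.

\bibitem{SSCC26} K.~Sakayori, D.~Sangiorgi, S.~Castellan and P.~Clairambault.
Wiring the $\pi$-calculus to denotational semantics. In \emph{Proc.\ LICS}, 2026.
arXiv:2605.18496.

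\bibitem{San96} D.~Sangiorgi. $\pi$-calculus, internal mobility, and
agent-passing calculi. \emph{Theoret.\ Comput.\ Sci.}, 167, 1996.

\bibitem{SW01} D.~Sangiorgi and D.~Walker. \emph{The $\pi$-calculus: a Theory of
Mobile Processes}. Cambridge University Press, 2001.

\end{thebibliography}

\end{document}
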